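\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

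\begin{document}

\title[Maximally degenerate Fano manifolds]{Maximally degenerate Fano manifolds are products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Fano manifold with a maximal toroidal Fano degeneration is a product of projective spaces, in equal and in mixed characteristic. The main step is that maximal toroidal log Fano pairs are toric. As a further application, we classify maximal normal crossing Fano varieties of dimension at least three, describe their smoothings, and answer a question of Tziolas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, and $R$ is a complete discrete valuation ring with residue field $k$, fraction field $K$ and uniformizer $\pi$. We ask which Fano manifolds can degenerate as much as possible while staying Fano.

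A \emph{toroidal Fano degeneration} is a flat projective $R$-scheme $X$, with reduced special fiber $\Delta$, such that the generic fiber $X_K$ is smooth and geometrically connected of dimension $n\geq 1$, the pair $(X,\Delta)$ is toroidal, and $-(K_X+\Delta)$ is ample. Here toroidal means log regular, see Section~\ref{sec-toroidal}. Semistable, polystable and log smooth models are toroidal. The total space may be singular, the special fiber may be non-reduced, and its components may intersect themselves. The degeneration is \emph{maximal} if $\Delta$ has a $0$-dimensional stratum.

Semistable degenerations of del Pezzo surfaces were described by T.~Fujita and Kachi \cite{Fu90,Kac07}. In characteristic $0$, Tziolas proved that a normal crossing Fano variety is the special fiber of a semistable family exactly when it is $d$-semistable \cite{Tz15}. Shentu treated products of normal crossing singularities, as well as positive characteristic under a lifting assumption \cite{Sh20}. These results do not identify the generic fiber. For maximal degenerations, Loginov \cite{Lo19} in dimension at most $3$, and Loginov and Moraga \cite{LM20} in all dimensions, settled the case in which the characteristic is $0$, the total space is smooth, and the special fiber is reduced with simple normal crossings. The special fiber is then unique, and it occurs in a degeneration of $\pp^n$ \cite{Hu06}. Our main result needs none of these three assumptions.

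\begin{theorem}\label{thm-product}
The generic fiber of a maximal toroidal Fano degeneration is isomorphic to a product $\pp^{n_1}_K\times\dots\times\pp^{n_s}_K$. Every such product occurs. If the total space is regular, then $s=1$.
\end{theorem}

Ampleness is essential here, since every smooth projective toric variety has toroidal degenerations with a $0$-dimensional stratum. The theorem has the following arithmetic consequence.

\begin{corollary}\label{cor-sb}
Let $X$ be a regular flat projective scheme over a discrete valuation ring with perfect residue field, whose generic fiber is smooth and geometrically connected of dimension $n\geq1$. Suppose that the reduced special fiber $\Delta$ has normal crossings, that it has $n+1$ branches at some geometric point, and that $-(K_X+\Delta)$ is ample. Then the generic fiber is a Severi--Brauer variety.
\end{corollary}

To prove Theorem~\ref{thm-product}, we classify the possible components of the special fiber. A \emph{maximal log Fano pair} is a projective toroidal pair $(X,\Delta)$ over $k$ which has a $0$-dimensional stratum and for which $-(K_X+\Delta)$ is ample.

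\begin{theorem}\label{thm-toric}
Let $(X,\Delta)$ be a maximal log Fano pair. Then $X$ is toric and $\Delta$ is torus-invariant. Up to isomorphism, such pairs correspond bijectively to the bounded Bott data of Definition~\ref{def-datum}. If $X$ is smooth, then it is a generalized Bott tower.
\end{theorem}

A generalized Bott tower is a variety obtained from a point by repeatedly projectivizing split vector bundles. For simple normal crossing pairs in characteristic $0$, toricity and the tower structure are the main theorem of \cite{LM20}. That proof uses the connectedness, contraction and vanishing theorems of the minimal model program. We use none of them.

Finally, we drop all assumptions on the total space and keep an assumption on the special fiber. A \emph{normal crossing Fano variety} is a connected reduced projective $k$-scheme $X$ of pure dimension $n$ with normal crossing singularities and $\omega_X^{-1}$ ample. It is \emph{maximal} if it has $n+1$ branches at some point. A \emph{smoothing} of $X$ is a flat projective $R$-scheme with special fiber $X$ and smooth generic fiber. For example, $n+1$ general hyperplanes in $\pp^{n+1}$ are smoothed by hypersurfaces of degree $n+1$.

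\begin{theorem}\label{thm-nc}
Let $X$ be a maximal normal crossing Fano variety of dimension $n\geq 3$. Then one of the following holds.
\begin{enumerate}
\item $X$ is the boundary of a maximal log Fano pair $(Y,X)$, where $Y$ is a generalized Bott tower of dimension $n+1$. Every smoothing of $X$ is a divisor in an iterated projective bundle over $R$ with special fiber $Y$.
\item $X$ is one of the cyclic varieties $X(a_0,\dots,a_n)$ of Example~\ref{ex-cyclic}. It has a smoothing if and only if $a_0=\dots=a_n=1$, and then the generic fiber of every smoothing is $\pp^n_K$.
\end{enumerate}
In particular, if the generic fiber of a smoothing of $X$ has Picard number one, then it is $\pp^n_K$ or a hypersurface of degree $n+1$ in $\pp^{n+1}_K$.
\end{theorem}

We do not determine which of the varieties in (1) are smoothable. Tziolas asked whether the sheaf $T^1_X=\mathcal{E}xt^1(\Omega_X,\oo_X)$ of a smoothable normal crossing Fano variety must be globally generated \cite[Section~1]{Tz15}. The varieties in (1) give a negative answer: in Example~\ref{ex-tziolas}, $X$ is smoothable although all sections of $T^1_X$ vanish on a component of $\Sing X$.

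\section{Sketch of the proof}

Let $p$ be a $0$-dimensional stratum of $(X,\Delta)$. Near $p$, the pair is described by a cone $C$ in a lattice $M$. As in \cite{LM20}, we argue by induction on the dimension, apply the inductive hypothesis to the strata, and use the $1$-dimensional strata $\ell_j$, which are lines with respect to $-(K_X+\Delta)$. Each $m\in M$ gives a Cartier divisor $D_m$ supported on $\Delta$, so each line gives a linear form $u_j(m)=D_m\cdot\ell_j$. Our goal is to identify $X$ with the toric variety of the polyhedron
\[
\Pi=\{m\in C : u_j(m)\leq 1 \text{ for all } j\}.
\]

First, we use bend and break to show that nefness of $D_m$ can be tested on the lines. This implies that $\Pi$ is bounded and fixes the signs of the forms $u_j$ on the edges of $C$.

Next, we construct the missing torus-invariant divisors by moving nef divisors $D_m$ away from $p$. The normal sheaf of $D_m$ has a filtration whose graded pieces live on the toric components of $\Delta$, where Demazure vanishing holds in every characteristic. So the Hilbert scheme is smooth at $D_m$, and since $X$ has trivial Albanese variety, $D_m$ moves in its linear system. The resulting rational functions define the required isomorphism.

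For a degeneration, the class $t$ of the uniformizer is an interior point of $C$ on which all the $u_j$ vanish. This forces the image of $\Pi$ in $M_\rr/\rr t$ to be a product of simplices, which gives Theorem~\ref{thm-product}. For a normal crossing Fano variety, the forms $u_j$ can be defined without an ambient space. The two cases of Theorem~\ref{thm-nc} correspond to $\Pi$ being bounded or unbounded.

\section{Preliminaries}

\subsection{Toroidal pairs}\label{sec-toroidal}
Let $X$ be a normal noetherian scheme and $\Delta$ a reduced divisor on it. The pair $(X,\Delta)$ is \emph{toroidal} if the \'etale sheaf $\mathcal M$ of functions invertible outside $\Delta$ is a log regular log structure whose locus of triviality is $X\setminus\Delta$ \cite{Kat94,Ni06}. For a variety over $k$, this means that $(X,\Delta)$ is \'etale locally a toric variety with its full toric boundary. For regular $X$, it means that $\Delta$ has normal crossings.

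The \emph{open strata} are the connected components of the loci where $\mathcal M/\oo_X^\times$ has constant rank. Their closures, including $X$ itself, are the \emph{strata}. We treat two cases in parallel, and write $d=\dim X$:
\begin{itemize}
\item[(I)] $(X,\Delta)$ is a maximal log Fano pair over $k$;
\item[(II)] $X$ is a maximal toroidal Fano degeneration over $R$, so $d=n+1$.
\end{itemize}
We use the following standard properties, see \cite[Sections 3--8 and 11]{Kat94} and \cite{Ni06}.
\begin{itemize}
\item[(T1)] Every stratum is a union of open strata. The branches of strata at a closed point $q$ are normal and correspond to the faces of the monoid $(\mathcal M/\oo_X^\times)_q$. Along an open stratum, this monoid and the number of branches of any given stratum are locally constant.
\item[(T2)] \'Etale locally, the ideal of a union of strata and the sheaf $\oo_X(E)$ of a Weil divisor $E$ supported on $\Delta$ are generated by the same monomials as on the toric local model. In particular, scheme-theoretic intersections of unions of strata are reduced.
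\item[(T3)] The divisor $L=-(K_X+\Delta)$ is Cartier. The normalization $S$ of a stratum contained in $\Delta$, together with the preimage $\Delta_S$ of the smaller strata, is a toroidal pair over $k$, and $L|_S=-(K_S+\Delta_S)$.
\item[(T4)] In case (I), there is a projective resolution $\mu\colon X'\to X$ which is an isomorphism over $X\setminus\Delta$ and satisfies $K_{X'}+\Delta'=\mu^*(K_X+\Delta)$, where $\Delta'$ is the reduced preimage of $\Delta$.
\end{itemize}

\subsection{Rational curves and divisors}
The next two results hold in every characteristic.

\begin{theorem}[{\cite{MM86}, \cite[II.5.8]{Ko96}}]\label{thm-mm}
Let $X'$ be a smooth projective variety of dimension $d$, let $H$ be a nef $\rr$-divisor, and let $B$ be an irreducible curve with $K_{X'}\cdot B<0$. Through every point of $B$ there is a rational curve $E$ with
\[
H\cdot E\leq 2d\,\frac{H\cdot B}{-K_{X'}\cdot B}.
\]
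\end{theorem}

\begin{lemma}\label{lem-semiregular}
Let $X$ be a normal projective variety such that every morphism from $X$ to an abelian variety is constant. If $G$ is an effective Cartier divisor with $H^1(\oo_G(G))=0$, then $H^0(\oo_X(G))\to H^0(\oo_G(G))$ is surjective.
\end{lemma}
\begin{proof}
This is the classical completeness of the characteristic system. The Hilbert scheme is smooth at $[G]$, with tangent space $H^0(\oo_G(G))$ \cite[Theorem 4.3.5]{Se06}. Since $X$ is normal, $\Pic^0(X)_{\rm red}$ is dual to the Albanese variety \cite{Kl05}, so the Picard scheme has dimension $0$. A smooth connected neighborhood of $[G]$ therefore maps to a reduced point of the Picard scheme. Hence it is an open subset of the linear system $|G|$, whose tangent space is the image of $H^0(\oo_X(G))$.
\end{proof}

\section{Geometry of maximal log Fano pairs}\label{sec-geometry}

\subsection{Stratum lines}
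Let $(X,\Delta)$ be as in (I) or (II), and fix a $0$-dimensional stratum $p$. The monoid at $p$ has the form $C\cap M$, where $M$ is a lattice of rank $d$ and $C\subset M_\rr$ is a strictly convex rational polyhedral cone of dimension $d$. Let $m_j$, $j\in J$, be the primitive generators of the edges of $C$. For a facet $\rho$ of $C$, let $v_\rho\in M^\vee$ be its primitive inner normal. For a face $F$, put $M_F=M\cap\rr F$.

Let $\Delta_0$ be the union of the components of $\Delta$ through $p$. We will see that the following always holds:
\begin{equation}\label{eq-tidy}
\text{every stratum contained in $\Delta_0$ is normal and contains $p$.}
\end{equation}
Assume \eqref{eq-tidy} for the moment. By (T1), the strata in $\Delta_0$ correspond bijectively to the proper faces $F$ of $C$. We denote them by $S_F$, so $\dim S_F=\dim F$, and we put $S_C=X$. The facets give the components $D_\rho$ of $\Delta_0$. The edges give curves $\ell_j$, which we call \emph{stratum lines}, following \cite{LM20}. For $z\in M_\rr$, put
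\[
D_z=\sum_\rho v_\rho(z)D_\rho .
\]
Along the open stratum of $S_F\subset\Delta_0$, the branches of $\Delta$ are the $D_\rho$ with $\rho\supset F$. By (T1), the combinations of them which are Cartier are the same at all points of this open stratum, so they can be read off near $p$. Hence $D_m$ is Cartier for $m\in M$, and we obtain linear forms
\[
u_j\in M^\vee,\qquad u_j(m)=D_m\cdot \ell_j .
\]
Let $U=\{u_j: j\in J\}$. Different indices may give the same element of $U$.

The pair $(S_F,\Delta_{S_F})$ has the monoid $F\cap M$ at $p$. For $m\in M_F$, the divisor $D_m$ restricts to the divisor attached to $m$ on $S_F$. So the linear forms of $S_F$ are the restrictions $u_j|_{M_F}$ with $m_j\in F$. In particular, $u_j(m_j)=1$.

\begin{definition}
A \emph{system of coordinates} on $(X,\Delta)$ consists of effective Cartier divisors $\Gamma_u$, $u\in U$, not containing $p$, and a homomorphism $m\mapsto f_m$ from $M$ to the group of non-zero rational functions on $X$, such that
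\[
\Gamma_u\cdot\ell_j=\begin{cases}1&\text{if } u_j=u,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad
\dv f_m=D_m-\sum_{u\in U}u(m)\Gamma_u .
\]
\end{definition}

The next theorem is the precise form of Theorem~\ref{thm-toric}. Bott data and their toric models are described in Appendix~\ref{sec-appendix}, which is independent of the rest of the paper.

\begin{theorem}\label{thm-main}
Let $(X,\Delta)$ be a maximal log Fano pair of dimension $d\geq 1$. Then:
\begin{enumerate}
\item $\Delta=\Delta_0$, and \eqref{eq-tidy} holds;
\item $(M,C,(u_j))$ is a bounded Bott datum;
\item $(X,\Delta)$ has a system of coordinates;
\item every system of coordinates defines an isomorphism $\varphi$ from $(X,\Delta)$ to the toric model $(Y,\Delta_Y)$ with $\varphi^*\chi^m=f_m$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem-bounded-model}, the theorem has the following consequence in the same dimension.

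\begin{corollary}\label{cor-main}
Let $(X,\Delta)$ be a maximal log Fano pair and $\sL$ a line bundle on $X$.
\begin{enumerate}
\item The degree $\sL\cdot\ell_j$ depends only on $u_j$, and these degrees give an isomorphism $\Pic X\simeq\zz^U$. If they are non-negative, then $\sL$ is globally generated. If they are positive, then $\sL$ is ample. The stratum lines generate the Mori cone.
\item If $z\in M_\qq$ and $\sL\cdot\ell_j+u_j(z)>-1$ for all $j$, then $H^i(X,\sL(\fl{D_z}))=0$ for $i>0$.
\end{enumerate}
\end{corollary}

\subsection{The induction}
For $d=1$, the pair is $(\pp^1,p)$ and Theorem~\ref{thm-main} is clear. \emph{Until the end of Section~\ref{sec-proof}, we assume that $d\geq2$ and that Theorem~\ref{thm-main} holds in dimension less than $d$.} Unless we say otherwise, statements cover both cases (I) and (II).

\begin{lemma}\label{lem-strata}
Condition \eqref{eq-tidy} holds, and every stratum in $\Delta_0$ is a maximal log Fano pair. The other components of $\Delta$ are disjoint from $\Delta_0$.
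\end{lemma}
\begin{proof}
Let $D$ be a component of $\Delta_0$ and $D^\nu$ its normalization. The points of $D^\nu$ over $p$ are $0$-dimensional strata, so $D^\nu$ is a maximal log Fano pair by (T3). By induction there is only one such point, and it lies on every stratum of $D^\nu$. Hence every stratum contained in $D$ passes through $p$, and $D$ has one branch at $p$. By (T1), $D$ is normal near $p$.

The number of branches of $D$ is constant along each open stratum in $D$, and each of these meets every neighborhood of $p$. So $D$ has one branch at every point, and $D=D^\nu$. The strata in $D$ are now normal by induction. A component of $\Delta$ which meets $D$ contains a stratum of $D$, and so it contains $p$.
\end{proof}

\section{The Mori cone}

In case (I), let $\cK\subset \mathrm N_1(X)$ be the convex cone generated by the stratum lines and by the curves disjoint from $\Delta_0$. By Lemma~\ref{lem-strata} and by Corollary~\ref{cor-main} applied to the $D_\rho$, every curve contained in $\Delta$ lies in $\cK$. We fix a resolution $\mu$ as in (T4).

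\begin{lemma}\label{lem-rational}
In case (I), every rational curve on $X$ lies in $\cK$.
\end{lemma}
\begin{proof}
Suppose not, and let $B$ be a rational curve outside $\cK$ with $L\cdot B$ minimal. Then $B$ meets $\Delta_0$ and is not contained in $\Delta$. Let $g_0\colon\pp^1\to X'$ be the lift of its normalization, and put $Z=g_0^*\Delta'\neq0$.

We deform $g_0$ keeping $Z$ fixed, as in \cite[Section 5]{KM99}. The scheme $\operatorname{Hom}(\pp^1,X')$ has dimension at least $-\deg g_0^*K_{X'}+d$ at $g_0$. The condition that $g$ maps the subscheme $Z$ into $\Delta'$ is locally given by $\deg Z$ equations. So the maps satisfying it contain an irreducible family $W\ni g_0$ with
\[
\dim W\geq L\cdot B+d\geq d+1.
\]
After shrinking $W$, every $g\in W$ is birational onto its image and satisfies $g^*\Delta'=Z$. Let $V$ be the closure of the set of curves $\mu(g(\pp^1))$, $g\in W$, in the Chow variety of $X$. Two maps with the same image differ by an automorphism of $\pp^1$ preserving the support of $Z$. Therefore $\dim V\geq d-1$, and equality is possible only if $Z$ is supported at one point.

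The components of the cycles in $V$ are rational curves. By the minimality of $B$, all these cycles are integral. None of them is contained in $\Delta_0$, since $B\notin\cK$. Let $G=D_w$ for an interior lattice point $w$ of $C$. It is an effective Cartier divisor with support $\Delta_0$, and $G\cdot B>0$.

Suppose that infinitely many members of $V$ pass through some point. A complete one-parameter family of them sweeps out a surface $T$. This surface is the image of a $\pp^1$-bundle over a curve under a map contracting a section, so all curves in $T$ are numerically proportional to $B$. As $G\cdot B>0$, the intersection $T\cap\Delta_0$ contains a curve. Thus $B\in\cK$, which is a contradiction.

Hence the incidence variety $I\subset V\times X$, which is irreducible of dimension $\dim V+1$, is finite over $X$. It follows that $\dim V=d-1$, that $I\to X$ is surjective, and that a general member of $V$ meets $\Delta_0$ in a single point. The preimage of $G$ in $I$ has pure dimension $d-1$ and is finite over $V$, so each of its components dominates $V$. Its general fiber over $V$ is one point, so it is irreducible. But it surjects onto $\Delta_0$, which has at least $d\geq2$ components. This contradiction proves the lemma.
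\end{proof}

\begin{proposition}\label{prop-nef}
In case (I), a Cartier divisor $N$ which is non-negative on $\cK$ is nef. In particular, $D_m$ is nef if $u_j(m)\geq0$ for all $j$.
\end{proposition}
\begin{proof}
Suppose that $N$ is not nef. Let $\tau>0$ be the least real number such that $H=N+\tau L$ is nef, and put $\varepsilon=\tau/2d$. There is an irreducible curve $B$ with $H\cdot B<\varepsilon L\cdot B$. Then $N\cdot B<0$, so $B\not\subset\Delta$. The strict transform $B'\subset X'$ satisfies $-K_{X'}\cdot B'\geq L\cdot B$. By Theorem~\ref{thm-mm}, through a point of $B'\setminus\Delta'$ there is a rational curve $E$ with $\mu^*H\cdot E<2d\varepsilon=\tau$. On the other hand, $\mu(E)$ is a rational curve, so Lemma~\ref{lem-rational} gives $H\cdot\mu(E)\geq\tau L\cdot\mu(E)\geq\tau$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop-datum}
The triple $(M,C,(u_j))$ is a Bott datum whose proper faces are bounded. In case (I), it is bounded.
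\end{proposition}
\begin{proof}
We have to show that $u_j(m_i)>0$ implies $u_i=u_j$.

Let $d=2$. In case (II), the class $t$ of $\pi$ is an interior point of $C$ with $u_1(t)=u_2(t)=0$. So $u_1(m_2)$ and $u_2(m_1)$ are negative, and there is nothing to prove. In case (I), suppose that $c=u_1(m_2)>0$. Since $D_{m_2}$ is a positive multiple of $\ell_1$, we get $D_{m_2}^2>0$. The vector $z=m_2-cm_1$ satisfies $u_1(z)=0$. By Proposition~\ref{prop-nef}, one of $\pm D_z$ is nef, so $D_z^2\geq0$. The Hodge index theorem gives $D_z\equiv0$. Thus $1=u_2(m_2)=c\,u_2(m_1)$. Hence $c=u_2(m_1)=1$ and $u_1=u_2$.

Let $d\geq3$. Suppose first that $m_i$ and $m_j$ span a $2$-dimensional face $F$. By induction, $u_i|_{M_F}=u_j|_{M_F}$. By Corollary~\ref{cor-main}, the lines $\ell_i$ and $\ell_j$ are numerically equivalent on $S_F$, so $u_i=u_j$. In general, consider a polytope which is a cross-section of $C$. The vertices at which $u_j$ is positive span a connected subgraph of its edge graph, because each of them is joined by an increasing path to the face where $u_j$ is maximal. We apply the previous case to each step of a path from $m_j$ to $m_i$ in this subgraph, and get $u_i=u_j$.

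Proper faces are bounded by induction. If $C$ were not bounded in case (I), there would be a non-zero $m\in C\cap M$ with $u_j(m)\leq0$ for all $j$. Then $D_m$ would be a non-zero effective divisor with $-D_m$ nef, which is impossible.
\end{proof}

\section{Moving the boundary}

The following lemma takes the place of Kawamata--Viehweg vanishing.

\begin{lemma}\label{lem-filtration}
Let $\sL$ be a line bundle on $X$, and let $z_0,z_1\in M_\qq$ satisfy $z_1-z_0\in C$. Suppose that $\sL\cdot\ell_j+u_j(z_i)>-1$ for all $j$ and for $i=0,1$. Then the sheaf
\[
Q=\oo_X(\fl{D_{z_1}})/\oo_X(\fl{D_{z_0}})
\]
has a finite filtration such that each graded piece $Q'$ is a sheaf on some $D_\rho$ and $H^i(Q'\otimes\sL)=0$ for $i>0$. In particular, $H^i(Q\otimes\sL)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Adding a small rational interior vector of $C$ to $z_0$ or to $z_1$ changes neither the round-downs nor the inequalities. We first move $z_1$ in this way, so that $z_1-z_0$ is interior to $C$. Then we translate both points by a general such vector. Now at most one of the numbers $v_\rho(z)$ is an integer at any point $z$ of the segment $[z_0,z_1]$.

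As $z$ runs through the segment, $\fl{D_z}$ grows by one prime divisor at a time. This gives a filtration with graded pieces
\[
Q'=\oo_X(\fl{D_z})/\oo_X(\fl{D_z}-D_\rho),\qquad v_\rho(z)\in\zz .
\]
Write $z=m+z'$ with $m\in M$ and $v_\rho(z')=0$. Restriction of rational functions to $D_\rho$ is defined on $\oo_X(\fl{D_{z'}})$ and has kernel $\oo_X(\fl{D_{z'}}-D_\rho)$. We compute its image at a point of the open stratum of $S_F\subset D_\rho$. By (T2), the sheaf $\oo_X(\fl{D_{z'}})$ is generated there by the monomials $m'\in M$ with $m'+z'\in C+\rr F$. Those with non-zero restriction are the $m'\in M_\rho$ with $m'+z'\in\rho+\rr F$. They generate $\oo_{D_\rho}(\fl{D^\rho_{z'}})$, where $D^\rho_{z'}$ is the divisor attached to $z'$ on $D_\rho$. Therefore
\[
Q'\otimes\sL\simeq \sL(D_m)|_{D_\rho}\otimes\oo_{D_\rho}(\fl{D^\rho_{z'}}).
\]
We have $\sL(D_m)\cdot\ell_j+u_j(z')=\sL\cdot\ell_j+u_j(z)>-1$, so Corollary~\ref{cor-main}(2) applies on $D_\rho$.
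\end{proof}

For each facet $\rho$, we fix a small vector $\zeta_\rho\in M_\qq$ with $v_\rho(\zeta_\rho)<0$ and $v_{\rho'}(\zeta_\rho)>0$ for $\rho'\neq\rho$. Such a vector is obtained by pushing a point of the relative interior of $\rho$ slightly out of $C$ and rescaling. Then $\fl{D_{\zeta_\rho}}=-D_\rho$, and $u_j(\zeta_\rho)>-1$ for all $j$.

In the rest of this section we are in case (I). By Lemma~\ref{lem-dual}, there are vectors $e_u\in C\cap M$ with $u(e_u)=1$ and $u'(e_u)=0$ for $u'\in U\setminus\{u\}$. Adding multiples of them to an interior lattice point, we find an interior lattice point $w$ of $C$ with $u(w)>0$ for all $u\in U$.

\begin{lemma}\label{lem-albanese}
Every morphism $\alpha$ from $X$ to an abelian variety is constant.
\end{lemma}
\begin{proof}
The divisor $D_w$ is nef by Proposition~\ref{prop-nef}. It is ample on each of its components, so $D_w^d>0$. Write $D_w\sim_\qq H+E$ with $H$ ample and $E$ effective. Let $N$ be the pull-back by $\alpha$ of an ample divisor. The varieties $D_\rho$ are rational, so $\alpha$ contracts each of them to a point. As $d\geq2$, we get
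\[
0=N\cdot D_w^{d-1}\geq N\cdot H^{d-1}.
\]
Hence $\alpha$ is constant.
\end{proof}

\begin{proposition}\label{prop-coordinates}
In case (I), the pair $(X,\Delta)$ has a system of coordinates.
\end{proposition}
\begin{proof}
Let $e\in C\cap M$ be non-zero with $u(e)\geq0$ for all $u\in U$, and put $G=D_e$. Lemma~\ref{lem-filtration} with $(z_0,z_1)=(0,e)$ shows that $\oo_G(G)$ has no higher cohomology. By Lemmas~\ref{lem-semiregular} and~\ref{lem-albanese}, the map $H^0(\oo_X(G))\to H^0(\oo_G(G))$ is surjective. In particular,
\begin{equation}\label{eq-h0}
h^0(D_e)=1+\chi(\oo_G(G)).
\end{equation}
Choose $\rho$ with $v_\rho(e)>0$. Lemma~\ref{lem-filtration} with $(z_0,z_1)=(0,e+\zeta_\rho)$ gives
\[
H^1(\oo_X(G-D_\rho)/\oo_X)=0.
\]
So all sections of $\oo_X(G)|_{D_\rho}$ lift to $G$, and then to $X$. This line bundle on $D_\rho$ is globally generated, so $p$ is not a base point of $|D_e|$. Taking $e=e_u$, we find divisors $\Gamma_u\in|D_{e_u}|$ which miss $p$ and have the required degrees.

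It remains to show that $D_m\sim\sum u(m)\Gamma_u$ for all $m\in M$, since we can then choose $f_m$ on a basis of $M$. Subtracting $\sum u(m)e_u$ from $m$, we may assume that $u(m)=0$ for all $u$. Then $D_m\equiv0$ by Proposition~\ref{prop-nef}. Replace $w$ by a multiple such that $w+m$ is interior to $C$, and put $G=D_w$. By Lemma~\ref{lem-filtration}, the sheaf
\[
\oo_X(D_{w+m})/\oo_X(D_m)=\oo_G(G)\otimes\oo_X(D_m)
\]
has no higher cohomology. Its Euler characteristic is $\chi(\oo_G(G))$, because $\oo_X(D_m)$ is trivial on every $D_\rho$. By \eqref{eq-h0}, we get
\[
h^0(D_{w+m})\leq h^0(D_m)+h^0(D_w)-1 .
\]
The same inequality holds for $(w+m,-m)$ in place of $(w,m)$. Adding the two gives $h^0(D_m)+h^0(-D_m)\geq2$. A numerically trivial divisor with a non-zero section is linearly trivial, so $D_m\sim0$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Let $Y$ be the toric model of the Bott datum of Proposition~\ref{prop-datum}, taken over $k$ in case (I) and over $R$ in case (II).

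\begin{proposition}\label{prop-morphism}
A system of coordinates defines a morphism $\varphi\colon X\to Y$ with $\varphi^*\chi^m=f_m$, $\varphi^*\Gamma^Y_u=\Gamma_u$ and $\varphi^*D^Y_m=D_m$. It contracts no curve in $\Delta_0$, and it is a closed embedding over a neighborhood of $\varphi(p)$.
\end{proposition}
\begin{proof}
Let $q\in X$ be a closed point. Let $F$ be the smallest face with $q\in S_F$, and put $A=\{u\in U: q\in\Gamma_u\}$. The face $F$ is bounded. Indeed, in case (II) the special fiber is connected, so $\Delta=\Delta_0$ by Lemma~\ref{lem-strata}, and $F\neq C$.

We claim that $A\subset U_F$, where $U_F=\{u_j: m_j\in F\}$. This is clear for $F=C$. If $F\neq C$ and $u\notin U_F$, then $\Gamma_u|_{S_F}$ is an effective divisor of degree $0$ on all stratum lines of $S_F$. It is zero by Corollary~\ref{cor-main}, so $u\notin A$.

By Lemma~\ref{lem-charts}, the vectors $v_\rho$ with $\rho\supset F$ and $-u$ with $u\in A$ generate a cone $\sigma=\sigma_{F,A}$ of the fan of $Y$. Near $q$ we have
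\[
\dv f_m=\sum_{\rho\supset F}v_\rho(m)D_\rho-\sum_{u\in A}u(m)\Gamma_u .
\]
So for $m\in\sigma^\vee\cap M$, the function $f_m$ is regular at $q$, and it vanishes at $q$ unless $m\in\sigma^\perp$. Hence the rational map given by the $f_m$ is regular at $q$ and sends $q$ to the orbit of $\sigma$. The formulas for the pull-backs follow from the local equations in Lemma~\ref{lem-charts}. Since $\sum\Gamma_u$ is ample on every $D_\rho$, no curve in $\Delta_0$ is contracted.

Only $q=p$ is sent to the orbit of $\sigma_{0,\emptyset}$. As $p$ is a $0$-dimensional stratum, its maximal ideal is generated by the $f_m$ with $0\neq m\in C\cap M$. So the scheme-theoretic fiber over $\varphi(p)$ is the reduced $k$-point $p$. The last assertion follows from properness and Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assertions (2) and (3) are Propositions~\ref{prop-datum} and~\ref{prop-coordinates}, and \eqref{eq-tidy} is Lemma~\ref{lem-strata}. Take any system of coordinates. The morphism $\varphi$ is birational, because $\dim X=\dim Y$ and $\varphi$ is a closed embedding near $p$.

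The divisor $D^Y_w$ is ample with support $\Delta_Y$, and its pull-back $D_w$ has support $\Delta_0$. No curve in $\Delta_0$ is contracted, so a curve is contracted by $\varphi$ if and only if it is disjoint from $\Delta_0$. By Zariski's main theorem, $\varphi$ is an isomorphism over a neighborhood of $\Delta_Y$. Write
\[
K_X+\Delta=\varphi^*(K_Y+\Delta_Y)+E .
\]
The divisor $E$ is Cartier and disjoint from $\Delta_0$. The variety $Y\setminus\Delta_Y$ is smooth by Lemma~\ref{lem-bounded-model}. So $E$ is effective, and its support contains $\Delta-\Delta_0$ and all $\varphi$-exceptional divisors.

We have $E\cdot\ell_j=0$ for all $j$, and $-E\cdot B=L\cdot B>0$ for every curve $B$ disjoint from $\Delta_0$. By Proposition~\ref{prop-nef}, $-E$ is nef, so $E=0$. Thus $\Delta=\Delta_0$ and $\varphi$ contracts no divisor. The exceptional locus of a birational morphism to a smooth variety has pure codimension one. So $\varphi$ is also an isomorphism over $Y\setminus\Delta_Y$. This completes the induction.
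\end{proof}

Theorem~\ref{thm-toric} follows from Theorem~\ref{thm-main} and Lemma~\ref{lem-bounded-model}. For its last assertion, note that $C$ is generated by a basis of $M$ when $X$ is smooth at $p$.

\section{Toroidal degenerations}

In this section we are in case (II). The inductive hypothesis is now a theorem, so all results stated above for case (II) hold. In particular, $\Delta=\Delta_0$. Let $t\in C\cap M$ be the class of $\pi$. It is an interior point of $C$, and $D_t=\dv\pi$. Hence $u(t)=0$ for all $u\in U$.

\begin{lemma}\label{lem-glue}
Let $Z\subset\Delta$ be a non-empty union of strata, and let $c\in\zz^U$. Up to isomorphism, there is a unique line bundle $\sL$ on $Z$ of degree $c_{u_j}$ on each $\ell_j\subset Z$. If all $c_u\geq0$, then $H^i(Z,\sL)=0$ for $i>0$, and $\sL$ has a section which does not vanish at $p$.
\end{lemma}
\begin{proof}
We use induction on the number of strata in $Z$, the case $Z=\{p\}$ being trivial. Let $S$ be a maximal stratum in $Z$, and let $Z'$ be the union of the other strata in $Z$. By (T2), $Z'\cap S=\Delta_S$ as schemes. Since $\Delta_S$ is connected, reduced and projective, the Mayer--Vietoris sequence for units gives an exact sequence
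\[
0\to\Pic Z\to\Pic Z'\times\Pic S\to\Pic\Delta_S .
\]
Existence and uniqueness follow from Corollary~\ref{cor-main}(1) for $S$ and from the inductive hypothesis for $Z'$ and $\Delta_S$.

The kernel of $\sL\to\sL|_{Z'}$ is $\sL|_S(-\Delta_S)$. On $S=S_F$ we have $-\Delta_S=\fl{D_{-\eta}}$ for a small rational vector $\eta$ in the relative interior of $F$. If all $c_u\geq0$, the kernel has no higher cohomology by Corollary~\ref{cor-main}(2). The remaining assertions follow by induction.
\end{proof}

\begin{proposition}\label{prop-coordinates2}
In case (II), the pair $(X,\Delta)$ has a system of coordinates.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-glue}, for each $u\in U$ there is a line bundle on $\Delta$ with the degrees required of $\Gamma_u$. We extend it to $X$. The ideal of $\Delta$ is $\mathcal I=\oo_X(\fl{D_{-\eta}})$ for a small rational interior vector $\eta$ of $C$, and $\pi^s\mathcal I=\oo_X(\fl{D_{-\eta-st}})$. By Lemma~\ref{lem-filtration}, the subscheme defined by $\pi^{s+1}\mathcal I$ is obtained from the one defined by $\pi^s\mathcal I$ by finitely many square-zero extensions whose ideals have $H^2=0$. Line bundles lift along such extensions. By Grothendieck's existence theorem, we obtain a line bundle $\sL_u$ on $X$.

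Let $\sL$ be any line bundle on $X$ with non-negative degrees on the stratum lines, and put $\mathcal F=\sL(-D_\rho)$ for some $\rho$. Lemma~\ref{lem-filtration} with $(z_0,z_1)=(\zeta_\rho-t,\zeta_\rho)$ gives $H^1(\mathcal F/\pi\mathcal F)=0$. By Nakayama's lemma, $H^1(X,\mathcal F)=0$. So sections of $\sL|_{D_\rho}$ lift to $X$, and $\sL$ has a section which does not vanish at $p$. For $\sL=\sL_u$, this gives the divisor $\Gamma_u$.

If all degrees of $\sL$ are zero, then $\sL$ is trivial on every $D_\rho$. The section just found has no zeros on $\Delta$, and hence none on $X$. Applying this to $\sL=\oo_X(D_m-\sum u(m)\Gamma_u)$, with $m$ running through a basis of $M$, we obtain the functions $f_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-product}]
Propositions~\ref{prop-coordinates2} and~\ref{prop-morphism} give a morphism $\varphi\colon X\to Y$. It is finite, since it contracts no curve in the special fiber, and it is birational onto its image. Let $t'$ be the primitive vector on the ray of $t$. The function $f_{t'}$ has neither zeros nor poles on $X_K$, so it is a constant $c\in K^\times$. Thus $\varphi$ maps $X_K$ to the fiber $\{\chi^{t'}=c\}$ in $Y_K$. By Lemma~\ref{lem-product}, this fiber is an $n$-dimensional product of projective spaces. So $X_K$ is finite and birational over this product, and hence isomorphic to it.

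If $X$ is regular, then $C$ is simplicial, and the product has one factor by Lemma~\ref{lem-product}.

Example~\ref{ex-cyclic} gives a maximal semistable Fano degeneration of each $\pp^{n_i}$. Their fiber product over $R$ is toroidal, with ample anticanonical bundle and a $0$-dimensional stratum. So every product occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sb}]
The hypotheses are preserved by base change to the completion of the strict henselization. By Theorem~\ref{thm-product}, the generic fiber becomes $\pp^n$ over a field extension.
\end{proof}

\section{Normal crossing degenerations}

Let $X$ be a maximal normal crossing Fano variety of dimension $n\geq3$, with $n+1$ branches at $p$. The normalization of a component through $p$, together with its conductor, is a maximal log Fano pair. So the proof of Lemma~\ref{lem-strata} applies. Since $X$ is connected, it shows that $X=X_0\cup\dots\cup X_n$ has simple normal crossings, and that every intersection of components is irreducible and contains $p$.

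Let $M=\zz^{n+1}$ with basis $m_0,\dots,m_n$, and let $C$ be the cone generated by this basis. Put $\ell_j=\bigcap_{i\neq j}X_i$. We define $u_j\in M^\vee$ by setting $u_j(m_j)=1$ and, for $i\neq j$, by letting $u_j(m_i)$ be the self-intersection of $\ell_j$ on the surface $\bigcap_{h\neq i,j}X_h$. The restriction of $(M,C,(u_j))$ to the facet omitting $m_h$ is the Bott datum of $X_h$.

\begin{proposition}\label{prop-nc}
The triple $(M,C,(u_j))$ is a Bott datum, and $X\simeq\Delta_Y$ for its toric model $Y$. Either the datum is bounded, or it is one of the cyclic data of Example~\ref{ex-cyclic}.
\end{proposition}
\begin{proof}
Suppose that $u_j(m_i)>0$. Since $n\geq 3$, for any $h$ the vectors $m_h,m_i,m_j$ lie in a common facet. Theorem~\ref{thm-main} for the corresponding component gives $u_i(m_h)=u_j(m_h)$. So $u_i=u_j$, and we have a Bott datum whose proper faces are bounded.

The proof of Lemma~\ref{lem-glue} uses only the strata, so it applies to $X$. It gives effective Cartier divisors $\Gamma_u$ on $X$ which miss $p$, with $\Gamma_u\cdot\ell_j=1$ if $u_j=u$ and $\Gamma_u\cdot\ell_j=0$ otherwise. For $i\neq h$, Corollary~\ref{cor-main}(1) gives a rational function $f_{i,h}$ on $X_h$ with divisor
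\[
(X_i\cap X_h)-\sum_u u(m_i)\Gamma_u|_{X_h}.
\]
We scale these functions so that $f_{i,h}|_{\ell_i}$ does not depend on $h$. Then $f_{i,h}$ and $f_{i,h'}$ agree on $X_h\cap X_{h'}$, as they have the same divisor there and agree on $\ell_i$. By Theorem~\ref{thm-main}(4), the functions $f_{i,h}$ define isomorphisms from the $X_h$ to the components of $\Delta_Y$, and these agree on the intersections. Both $X$ and $\Delta_Y$ have simple normal crossings, so $X\simeq\Delta_Y$.

Suppose that $C$ is not bounded. A non-zero vector of $C$ on which all $u_j$ are non-positive lies in the interior of $C$. So for every $j$ there is an index $i$ with $u_j(m_i)<0$. Draw an arrow $i\to j$ whenever $u_j(m_i)<0$, and take a shortest directed cycle. The forms $u_j$ along it are distinct, since otherwise there would be a shortcut. So all $u\in U$ are non-positive on the sum of the $m_j$ along the cycle. This sum must be interior to $C$, so the cycle passes through all $n+1$ indices. By minimality, there are no other arrows. Up to numbering, the datum is cyclic.
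\end{proof}

\begin{proposition}\label{prop-embedded}
If the datum is bounded, then every smoothing $\sX$ of $X$ is a divisor in an iterated projective bundle $\sY$ over $R$ with special fiber $Y$.
\end{proposition}
\begin{proof}
This is a costability argument in the sense of Horikawa \cite{Ho76}. Bott vanishing holds on smooth projective toric varieties in every characteristic \cite{BTLM97}. Since $-K_Y-X$ is ample, it gives
\[
H^2(Y,T_Y(-X))=H^2(Y,\Omega^n_Y(-K_Y-X))=0 .
\]
Let $\sX_s$ be the reduction of $\sX$ modulo $\pi^{s+1}$, and suppose that it is embedded in a deformation $\sY_s$ of $Y$. Over an affine open subset of $Y$, we can lift $\sY_s$ by one step and, by smoothness, extend the embedding to $\sX_{s+1}$. Any two such lifts are isomorphic compatibly with the embeddings, because sections of $T_Y|_X$ extend to sections of $T_Y$ on affine open sets. The automorphisms of a lift form the sheaf $T_Y(-X)$. So the obstruction to gluing lies in the group above, and it vanishes. As $H^2(Y,\oo_Y)=0$, line bundles lift as well. Grothendieck's existence theorem gives an embedding of $\sX$ in a smooth projective $R$-scheme $\sY$.

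Let $g\colon Y\to Y'$ be the top stage of the tower, which is a $\pp^r$-bundle. We have $g_*\oo_Y=\oo_{Y'}$ and $R^1g_*\oo_Y=0$. So $g$ extends to a morphism to a formal deformation of $Y'$ \cite[Theorem 3.1]{CvS09}, which is algebraizable because $H^2(Y',\oo_{Y'})=0$. The resulting morphism $\sY\to\sY'$ is flat, and the tautological line bundle of $g$ lifts to $\sY$. Hence $\sY\to\sY'$ is a projective bundle. We repeat this step with $\sY'$.
\end{proof}

\begin{proposition}\label{prop-cyclic}
The variety $X=X(a_0,\dots,a_n)$ has a smoothing if and only if all $a_j=1$. In that case, the generic fiber of every smoothing is $\pp^n_K$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-charts}, $Y$ is smooth near $X=\Delta_Y$. The sheaf of vector fields tangent to the full toric boundary is trivial. Thus there are exact sequences
\begin{gather*}
0\to\oo_X^{\,n+1}\to T_Y(-\log X)|_X\to\bigoplus_{u}\oo_X(\Gamma^Y_u)/\oo_X\to0,\\
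0\to\bigoplus_i\oo_{X_i}(-\Delta_{X_i})\to T_Y(-\log X)|_X\to T_X\to0 .
\end{gather*}
The sheaves $\oo_X$, $\oo_X(\Gamma^Y_u)$ and $\oo_{X_i}(-\Delta_{X_i})$ have no higher cohomology, by Lemma~\ref{lem-glue} and Corollary~\ref{cor-main}(2). So $H^1(X,T_X)=0$, and $\Ext^1(\Omega_X,\oo_X)$ embeds into $H^0(T^1_X)$.

The sheaf $T^1_X=\oo_Y(X)|_{\Sing X}$ has degree $1-a_j\leq0$ on $\ell_j$. On each $X_i\cap X_h$, its inverse is globally generated, so a section is either zero or nowhere zero there. Therefore a global section of $T^1_X$ is determined by its value at $p$, and this value is zero if some $a_j>1$.

Since $X$ is a reduced local complete intersection, the lifts of a deformation over $R/\pi^s$ to $R/\pi^{s+1}$, if there are any, form a torsor under $\Ext^1(\Omega_X,\oo_X)$. If some $a_j>1$, this group is zero. Then every projective deformation over $R$ is isomorphic to the boundary of the toric model over $R$, whose generic fiber is singular.

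Suppose that all $a_j=1$, and put $t=\sum m_j$. The Kodaira--Spencer class of the family $\chi^t\colon Y\to\mathbb A^1$ at $0$ has non-zero image in $H^0(T^1_X)$, so it spans $\Ext^1(\Omega_X,\oo_X)$. By induction on $s$ and Grothendieck's existence theorem, every projective deformation over $R$ is isomorphic to $\{\chi^t=c\}\subset Y_R$ for some $c\in\pi R$. By Lemma~\ref{lem-product}, it is a smoothing exactly when $c\neq0$, and then its generic fiber is $\pp^n_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nc}]
The alternative follows from Propositions~\ref{prop-nc}, \ref{prop-embedded} and~\ref{prop-cyclic}, together with Lemma~\ref{lem-bounded-model}. Suppose that we are in case (1) and that $\sX_K$ has Picard number one. If $Y=\pp^{n+1}$, then $\sX_K$ is a hypersurface of degree $n+1$.

Otherwise, the top stage $\sY\to\sY'$ is a $\pp^r$-bundle with $\dim \sY'_K\geq1$. The divisor $X$ supports an ample divisor on $Y$, and $-K_Y-X$ is ample. So the degree of $X$ on the fibers lies between $1$ and $r$. Hence $\sX_K\to\sY'_K$ is surjective, and it is finite because the Picard number is one. It follows that $r=1$ and that this morphism has degree one. So $\sX_K\simeq\sY'_K$ is an iterated projective bundle of Picard number one, that is, $\sX_K\simeq\pp^n_K$.
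\end{proof}

\begin{example}\label{ex-tziolas}
This example answers the question of Tziolas in every dimension $n\geq2$. Let $Y$ be the toric $\pp^2$-bundle over $\pp^{n-1}$ with base coordinates $z_0,\dots,z_{n-1}$ of bidegree $(0,1)$ and fiber coordinates $y,x_1,x_2$ of bidegrees $(1,0)$, $(1,-1)$, $(1,1-n)$. Its nef cone is spanned by $(1,0)$ and $(0,1)$. The divisor
\[
X=\{x_1x_2z_1\cdots z_{n-1}=0\}
\]
has bidegree $(2,-1)$, and $-K_Y-X$ has bidegree $(1,1)$. So $X$ is a maximal normal crossing Fano variety. On the component $\{x_1=x_2=0\}\simeq\pp^{n-1}$ of $\Sing X$, the sheaf $T^1_X$ restricts to $\oo(-1)$. Hence all global sections of $T^1_X$ vanish there.

Let $g(z)$ define a smooth hypersurface of degree $2n-3$ in $\pp^{n-1}_R$, and consider the family
\[
x_1x_2z_1\cdots z_{n-1}+\pi\,(x_1y+x_2^2\,g(z))=0 .
\]
The substitution $y\mapsto y-\pi^{-1}x_2z_1\cdots z_{n-1}$ identifies its generic fiber with $\{x_1y+x_2^2g(z)=0\}$. At a singular point we would have $x_1=y=0$. Then $x_2\neq0$, so $g$ and all its partial derivatives would vanish. Thus the family is a smoothing of $X$.
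\end{example}

\appendix
\section{Bott data and their toric models}\label{sec-appendix}

\subsection{Bott data}
Let $M$ be a lattice of rank $d$, and let $C\subset M_\rr$ be a strictly convex rational polyhedral cone of dimension $d$. We use the notation $m_j$, $v_\rho$ and $M_F$ of Section~\ref{sec-geometry}.

\begin{definition}\label{def-datum}
A \emph{Bott datum} $(M,C,(u_j))$ is a choice of a form $u_j\in M^\vee$ for each edge of $C$, such that
\[
u_j(m_j)=1,\qquad\text{and}\qquad u_j(m_i)>0\ \text{ implies }\ u_i=u_j .
\]
Put $U=\{u_j\}$ and, for a face $F$, put $U_F=\{u_j: m_j\in F\}$. The face $F$ is \emph{bounded} if no non-zero $m\in F$ satisfies $u(m)\leq0$ for all $u\in U$. The datum is \emph{bounded} if $C$ is.
\end{definition}

Thus a form $u\in U$ takes the value $1$ on the $m_j$ with $u_j=u$, and it is non-positive on the others. In particular, $u\leq0$ on $F$ if $u\notin U_F$.

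\begin{lemma}\label{lem-dual}
Let $F$ be a bounded face and $A\subset U_F$. For each $a\in A$ there is a vector $e_a\in F\cap M$ such that $a(e_a)=1$, $u(e_a)=0$ for $u\in A\setminus\{a\}$, and $u(e_a)\leq0$ for $u\in U\setminus A$.
\end{lemma}
\begin{proof}
For each $a\in A$, choose an edge generator $m_a\in F$ whose form is $a$. The matrix $(b(m_a))_{a,b\in A}$ equals $I-N$, where $N$ is a non-negative integer matrix with zero diagonal. If the directed graph of the non-zero entries of $N$ had a cycle, all $u\in U$ would be non-positive on the sum of the $m_a$ along it. So $N$ is nilpotent, and $(I-N)^{-1}=\sum N^i$ has non-negative integer entries. Its rows give the $e_a$ as non-negative combinations of the $m_a$.
\end{proof}

\subsection{Toric models}
We refer to \cite{CLS11} for toric geometry. The \emph{toric model} $Y$ of a Bott datum is the toric variety of the normal fan of the polyhedron
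\[
\Pi=\{m\in C: u(m)\leq1\text{ for all }u\in U\}.
\]
It is defined over $\zz$. Its invariant prime divisors $D^Y_\rho$ and $\Gamma^Y_u$ correspond to the vectors $v_\rho$ and $-u$. We put $\Delta_Y=\sum D^Y_\rho$ and $D^Y_z=\sum v_\rho(z)D^Y_\rho$, so that
\[
\dv\chi^m=D^Y_m-\sum_u u(m)\Gamma^Y_u .
\]
The orbit closure attached to $\Pi\cap F$ is the toric model of the datum restricted to $F$. For an edge of $C$, the face $\Pi\cap F$ is the segment $[0,m_j]$, and we denote the corresponding curve by $\ell_j$. For a face $F$ and $A\subset U_F$, let $\sigma_{F,A}$ be the cone generated by the $v_\rho$ with $\rho\supset F$ and the $-a$ with $a\in A$.

\begin{lemma}\label{lem-charts}
Every cone of the fan of $Y$ has the form $\sigma_{F,A}$. If $F$ is bounded, then $\sigma_{F,A}$ belongs to the fan for every $A\subset U_F$. Its chart is a product $\mathbb A^{|A|}\times Y_1$, in which the $\Gamma^Y_a$ are the coordinate hyperplanes $\{\chi^{-e_a}=0\}$ and $\Delta_Y$ is the preimage of the toric boundary of $Y_1$. If $C$ is generated by a basis of $M$, this chart is smooth.
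\end{lemma}
\begin{proof}
The normal cone of $\Pi$ at a point $m$ is $\sigma_{F,A}$, where $F$ is the smallest face of $C$ containing $m$ and $A=\{u: u(m)=1\}\subset U_F$. Conversely, let $F$ be bounded, and let $\eta$ be a small vector in its relative interior. Then $\sigma_{F,A}$ is the normal cone at $\eta+\sum_{a\in A}(1-a(\eta))e_a$. The description of the chart follows from the splitting
\[
M=\bigoplus_{a\in A}\zz e_a\ \oplus\ \bigcap_{a\in A}\ker a,
\]
since $v_\rho(e_a)=0$ for $\rho\supset F$.
\end{proof}

\begin{lemma}\label{lem-bounded-model}
For a bounded Bott datum, $(Y,\Delta_Y)$ is a maximal log Fano pair over $k$ with the given datum, and $Y\setminus\Delta_Y$ is smooth. The assertions of Corollary~\ref{cor-main} hold for this pair. If $C$ is generated by a basis of $M$, then $Y$ is a generalized Bott tower.
\end{lemma}
\begin{proof}
The polyhedron $\Pi$ is a polytope. By Lemma~\ref{lem-charts}, the pair is toroidal, $Y\setminus\Delta_Y$ is smooth, and each $\Gamma^Y_u$ is Cartier. The divisor $-(K_Y+\Delta_Y)=\sum\Gamma^Y_u$ has polytope $\Pi$, so it is ample. The degree $\Gamma^Y_u\cdot\ell_j$ is $1$ if $u_j=u$ and $0$ otherwise. Hence $D^Y_m\cdot\ell_j=u_j(m)$.

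Every line bundle is trivial on the affine chart $Y\setminus\bigcup\Gamma^Y_u$, so the $\Gamma^Y_u$ form a basis of $\Pic Y$. On the chart of $\sigma_{F,A}$, the sheaf $\oo_Y(\Gamma^Y_u)$ is generated by the global section $\chi^{e_u}$ if $u\in A$, and by $1$ otherwise. This proves Corollary~\ref{cor-main}(1) for $Y$.

For part (2), write $\sL=\oo_Y(\sum c_u\Gamma^Y_u)$. For small rational $\varepsilon>0$, the invariant $\qq$-Cartier divisor $D^Y_z+\sum(c_u+1-\varepsilon)\Gamma^Y_u$ is nef, and its round-down is $\fl{D^Y_z}+\sum c_u\Gamma^Y_u$. The round-down of a nef invariant $\qq$-divisor on a complete toric variety has no higher cohomology. This is Demazure vanishing \cite[Theorem 9.3.5]{CLS11}, whose proof works over any field.

If $C$ is generated by a basis, let $(v_j)$ be the dual basis. By Lemma~\ref{lem-charts}, the fan is smooth and its primitive collections are the sets $\{-u\}\cup\{v_j: u_j=u\}$. They are pairwise disjoint, so $Y$ is a generalized Bott tower by \cite[Section 4]{Ba91}.
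\end{proof}

\begin{lemma}\label{lem-product}
Consider a Bott datum with $d\geq 2$ whose proper faces are bounded. Let $t$ be a primitive interior lattice point of $C$ with $u(t)=0$ for all $u\in U$. Then $\chi^t\colon Y\to\mathbb A^1$ is flat and projective, and its fiber over $0$ is $D^Y_t$. Over $\mathbb G_m$, it is a trivial family whose fiber is a product of projective spaces. If $C$ is simplicial, this fiber is $\pp^{d-1}$.
\end{lemma}
\begin{proof}
Suppose that $m\in M_\rr$ satisfies $u(m)\leq0$ for all $u$. The line $m+\rr t$ meets the boundary of $C$. Proper faces are bounded, so it meets the boundary at $0$, and $m\in\rr t$. In particular, the recession cone of $\Pi$ is $\rr_{\geq0}t$, which gives the first assertion. Also, the map
\[
\iota\colon M\to\zz^U,\qquad m\mapsto(u(m))_{u\in U},
\]
has kernel $\zz t$.

Since $-m_j\notin\rr t$, the vector $\iota(m_j)$ has a negative entry. Its only positive entry is $1$, so the sum of its entries is at most $0$. Now $t$ is a combination of all the $m_j$ with positive coefficients, and $\iota(t)=0$. So each of these sums is $0$. Hence each $\iota(m_j)$ is a difference of two standard basis vectors.

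Regard these differences as the edges of a graph on $U$, with connected components $U_1,\dots,U_s$. They generate the saturated sublattice of $\zz^U$ consisting of the vectors $x$ with $\sum_{u\in U_i}x_u=0$ for all $i$. The $m_j$ span $M_\rr$, so $\iota$ identifies $M/\zz t$ with this lattice. The image of $\Pi$ is the product of the simplices
\[
\Big\{x\in\rr^{U_i}:\ \sum x_u=0,\ \ x_u\leq1\text{ for all }u\Big\}.
\]
Therefore $Y\setminus\Delta_Y\simeq\mathbb G_m\times\prod\pp^{|U_i|-1}$, where the first projection is $\chi^t$. If $C$ is simplicial, then $d-1+s=|U|\leq d$, so $s=1$.
\end{proof}

\begin{example}
Let $C$ be the cone over a lattice polytope placed at height one, and let every $u_j$ be the height function. This is a bounded Bott datum, and $Y$ is the projective cone over the corresponding polarized toric variety. So every projective toric variety occurs as an ample Cartier divisor on a maximal log Fano pair.
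\end{example}

\begin{example}\label{ex-cyclic}
Let $n\geq1$, and let $C$ be the positive orthant in $\rr^{n+1}$, with coordinates $x_j$ indexed by $j\in\zz/(n+1)$. For positive integers $a_0,\dots,a_n$, the \emph{cyclic datum} is given by
\[
u_j(x)=x_j-a_jx_{j-1}.
\]
Its proper faces are bounded, while $C$ is not. We put $X(a_0,\dots,a_n)=\Delta_Y$. By Lemmas~\ref{lem-charts} and~\ref{lem-bounded-model}, it is a maximal normal crossing Fano variety. If all $a_j=1$, then Lemma~\ref{lem-product} applies with $t=(1,\dots,1)$, and $\{\chi^t=\pi\}\subset Y_R$ is a maximal semistable Fano degeneration of $\pp^n_K$. This degeneration is well known, see \cite{Mu78,Hu06,LM20}.
\end{example}

\begin{thebibliography}{BTLM97}

\bibitem[Ba91]{Ba91} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem[BTLM97]{BTLM97} A.~Buch, J.~F.~Thomsen, N.~Lauritzen, V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997), 355--366.

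\bibitem[CLS11]{CLS11} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[CvS09]{CvS09} S.~Cynk, D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau threefolds}, Manuscripta Math. \textbf{130} (2009), 233--249.

\bibitem[Fu90]{Fu90} T.~Fujita, \emph{On del Pezzo fibrations over curves}, Osaka J. Math. \textbf{27} (1990), 229--245.

\bibitem[Ho76]{Ho76} E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976), 275--282.

\bibitem[Hu06]{Hu06} S.~Hu, \emph{Semistable degeneration of toric varieties and their hypersurfaces}, Comm. Anal. Geom. \textbf{14} (2006), 59--89.

\bibitem[Kac07]{Kac07} Y.~Kachi, \emph{Global smoothings of degenerate del Pezzo surfaces with normal crossings}, J. Algebra \textbf{307} (2007), 249--253.

\bibitem[Kat94]{Kat94} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

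\bibitem[KM99]{KM99} S.~Keel, J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[Kl05]{Kl05} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lo19]{Lo19} K.~Loginov, \emph{On semistable degenerations of Fano varieties}, arXiv:1909.08319.

\bibitem[LM20]{LM20} K.~Loginov, J.~Moraga, \emph{Maximal log Fano manifolds are generalized Bott towers}, arXiv:2012.00266.

\bibitem[MM86]{MM86} Y.~Miyaoka, S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[Mu78]{Mu78} G.~Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sbornik \textbf{34} (1978), 187--214.

\bibitem[Ni06]{Ni06} W.~Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. \textbf{15} (2006), 1--29.

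\bibitem[Se06]{Se06} E.~Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.

\bibitem[Sh20]{Sh20} J.~Shentu, \emph{Smoothing of semistable Fano varieties}, Osaka J. Math. \textbf{57} (2020), 617--645.

\bibitem[Tz15]{Tz15} N.~Tziolas, \emph{Smoothings of Fano varieties with normal crossing singularities}, Proc. Edinb. Math. Soc. \textbf{58} (2015), 787--806; arXiv:1005.0531.

\end{thebibliography}

\end{document}
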